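\documentclass[12pt]{article}
\usepackage{enumerate,amsmath,amssymb,amsthm,natbib,geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\def\E{{\mathrm{E}}}

\title{Optimal and Robust Disclosure of Public Information:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Public announcements discourage agents from paying for information of their own. For a linear-quadratic Gaussian game with this feature, Ui (2022a) characterizes the best announcement policy, both when the agents' information cost is known and when welfare is evaluated at the worst convex cost. We give a short, self-contained proof of both characterizations. With a known cost, the central weighted-average formula is the chain rule, once the quantity and the marginal value of private information are used as coordinates. With an unknown cost, the worst-case welfare loss is the maximum of one fixed quadratic over a shrinking interval, divided by the precision of the public posterior. Its monotonicity, when volatility has a positive welfare weight, then requires neither a derivative nor a case distinction.
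\end{abstract}

\section{Introduction}

Suppose that a central bank makes its announcements more accurate. Firms respond by spending less on their own research, which saves resources but also changes how their actions move together. Does society gain? And can the bank tell without knowing what research costs?

\citet{ui2022a} answers both questions in a linear-quadratic Gaussian (LQG) game. Welfare there is $\eta V+\zeta D-C$, where $V$ is the volatility of the average action, $D$ is the dispersion of individual actions, and $C$ is the cost of private information. His main result has two parts. When the cost is known, the welfare gain per unit of dispersion removed is a weighted average of the gains under a linear cost and under exogenous private information, and this determines the optimal policy. When the cost is unknown and $\eta\neq0$, full disclosure is robustly optimal exactly when $\eta>0$, which is exactly when it is optimal for some cost. We prove both parts from the primitives, with all of their thresholds. Each takes one change of variables.

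For the first part, we describe the economy by the private precision $\tau_x$ and its marginal value $p$. Dispersion is the product $p\tau_x$. A linear cost holds $p$ fixed, exogenous information holds $\tau_x$ fixed, and a general cost moves both, in a proportion given by the elasticity of marginal cost. The weighted average is therefore an instance of the chain rule. The original proof computes the three marginal effects separately and then matches the expressions. Ours obtains the identity before anything is known about the form of material welfare.

For the second part, we use the weight $s$ that an agent puts on her private signal and the precision $\tau_z$ of the public posterior. Up to a positive constant factor, the worst-case loss relative to full disclosure is
\[
\frac{1}{\tau_z}\,\max_{0\le s\le \bar s}\,(1-s)(\eta+ms),
\]
where $m$ is a constant and $\bar s$ is nonincreasing in $\tau_z$. If $\eta>0$, the maximum is positive and nonincreasing, so the loss is strictly decreasing. The original proof locates the worst-case private precision. It signs both partial derivatives of a rational function, treats four regions of the $\zeta$-$\eta$ plane, compares endpoint values, differentiates along one critical curve, and determines its position relative to another. The formula above replaces all of this for $\eta>0$. For $\eta<0$, it leaves only the vertex of a parabola to be found.

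Section \ref{sec:model} sets up the game. Sections \ref{sec:known} and \ref{sec:unknown} treat known and unknown costs. Section \ref{sec:app} works through two examples, and Section \ref{sec:con} concludes. The appendices contain the proofs.

\subsection{Related literature}

We draw on two lines of work. The first concerns costly information acquisition. The acquisition stage is that of \citet{cfp2014}, and beauty contests with linear and convex costs are analyzed by \citet{cf2008} and \citet{ui2014}. The closest paper is \citet{ui2022a}, which contains the only earlier proof of these characterizations that we know of. Our Propositions \ref{p:mwd}, \ref{p:opt}, and \ref{p:all} are his Propositions 1, 4, and 6. Our Proposition \ref{p:rob} combines his Propositions 7 and 8 and adds the boundary case $\eta=0$. We also keep three of his ideas: normalizing marginal welfare by dispersion, expressing equilibrium volatility and dispersion through marginal cost, and bounding a convex cost by a linear one. Whatever we use is proved below.

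The second line concerns how welfare in LQG games is represented. The equilibrium in actions is due to \citet{ap2007}, and its uniqueness goes back to \citet{radner1962}. The reduction of quadratic welfare to volatility and dispersion is from \citet{uy2015}, building on \citet{bm2013}. Separating the scale of information from its composition is also an established device. \citet{ap2007} distinguish accuracy from commonality, \citet{ui2022b} conditions on the public signal and indexes equilibria by an information fraction, and \citet{murayama2026} works with relative precision in a network beauty contest. Our contribution is to apply this separation to the worst-case problem, and to identify the weighted-average formula with the chain rule.

\section{The model}\label{sec:model}

The state $\theta$ is normal with mean $\bar\theta$ and precision $\tau_\theta>0$. Each agent $i\in[0,1]$ sees a public signal $y=\theta+\varepsilon_y$ and a private signal $x_i=\theta+\varepsilon_i$. The errors are centered normal variables with precisions $\tau_y$ and $\tau_i$, independent of each other and of $\theta$. Zero precision means no signal.

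Play has three periods. First the policymaker sets $\tau_y$. Then each agent buys $\tau_i$ at cost $C(\tau_i)$. Finally the signals arrive, and agent $i$ takes an action $a_i\in\mathbb{R}$ and receives
\[
-a_i^2+2a_i(\alpha A+\beta\theta)-C(\tau_i),\qquad A\equiv\int a_j\,dj,
\]
plus a term outside her control, where $\alpha<1$ and $\beta>0$. Strategies are square integrable. As usual, under a symmetric profile, an average over agents equals the expectation conditional on $(\theta,y)$. The policymaker's objective is the expectation of
\begin{equation}\label{e:obj}
c_1\int a_j^2\,dj+c_2A^2+c_3\theta A+c_4A+c_5-\int C(\tau_j)\,dj .
\end{equation}

A \emph{cost function} is a convex, continuously differentiable $C$ on $[0,\infty)$ with $C(0)=0$ that is twice differentiable with $C'>0$ on $(0,\infty)$.\footnote{We allow $C'(0)=0$ in order to include isoelastic costs. The costs constructed in Appendix \ref{a:unknown} are twice continuously differentiable and have $C'(0)>0$, so Section \ref{sec:unknown} is unchanged if these properties are required.} The elasticity of marginal cost is $\rho(t)\equiv tC''(t)/C'(t)\ge0$.

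\subsection*{The subgames}

Put $\gamma\equiv1-\alpha$, $k\equiv\beta/\gamma$, and $\mu\equiv\E[\theta|y]$. For a common private precision $\tau_x$, define
\[
\tau_z\equiv\tau_y+\tau_\theta,\qquad T\equiv\gamma\tau_x+\tau_z,\qquad
s\equiv\frac{\gamma\tau_x}{T}\in[0,1),\qquad p\equiv\frac{\beta^2}{T^2}.
\]
We will often use the identity $1/T=(1-s)/\tau_z$. The first lemma restates the equilibria of \citet{ap2007} and \citet{cfp2014} in this notation.

\begin{lemma}\label{l:eq}
Given $\tau_x$, the only symmetric equilibrium of the last period is
\begin{equation}\label{e:strategy}
a_i=k\bigl(\mu+s(x_i-\mu)\bigr).
\end{equation}
In the second period, $\tau_x$ is a symmetric equilibrium precision if and only if
\begin{equation}\label{e:foc}
C'(\tau_x)\ge p,\quad\text{with equality if }\tau_x>0 .
\end{equation}
This condition has a unique solution $\tau_x=\phi(\tau_y)$. The function $\phi$ is nonincreasing, and $\phi'<0$ wherever $\phi>0$.
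\end{lemma}

\subsection*{The whole game}

Volatility is $V\equiv\mathrm{var}[A]$, and dispersion is $D\equiv\mathrm{var}[a_i-A]$. Define the constants
\[
\zeta\equiv c_1+\frac{c_3}{\beta},\qquad \eta\equiv c_1+c_2+\frac{\gamma c_3}{\beta},\qquad
m\equiv\eta-\gamma(\zeta-1),\qquad \bar W\equiv\frac{\eta k^2}{\tau_\theta}.
\]

\begin{lemma}\label{l:welfare}
Under \eqref{e:strategy}, the expectation of \eqref{e:obj} differs by a constant from $W(\tau_x,\tau_y)\equiv\eta V+\zeta D-C(\tau_x)$, and
\begin{equation}\label{e:VD}
V=k^2\Bigl(\frac1{\tau_\theta}-\frac{1+s}{T}\Bigr),\qquad D=p\tau_x=\frac{\gamma k^2s}{T}.
\end{equation}
\end{lemma}

Convexity and \eqref{e:foc} give $0\le C(\tau_x)\le\tau_xC'(\tau_x)=D$ at $\tau_x=\phi(\tau_y)$. Hence, in equilibrium,
\begin{equation}\label{e:bound}
W^0\le W\le W^0+D,
\end{equation}
where $W^0\equiv\eta V+(\zeta-1)D$ is what welfare would be if the cost equaled $D$. Substituting \eqref{e:VD} yields
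\begin{equation}\label{e:W0}
W^0=\bar W-k^2\,\frac{\eta+ms}{T}=\bar W-k^2\,\frac{q(s)}{\tau_z},\qquad q(s)\equiv(1-s)(\eta+ms).
\end{equation}
By \eqref{e:VD}--\eqref{e:W0}, equilibrium welfare tends to $\bar W$ as $\tau_y\to\infty$, uniformly in $C$. We therefore assign the value $\bar W$ to \emph{full disclosure}, $\tau_y=\infty$. The choice $\tau_y=0$ is called \emph{no disclosure}.

\section{Disclosure when information costs are known}\label{sec:known}

Here $C$ is fixed, and $d/d\tau_y$ denotes differentiation along the path $\tau_x=\phi(\tau_y)$. We first find the sign of $dW/d\tau_y$ and then maximize $W$.

\subsection{The marginal value of public information}

Where $\phi(\tau_y)>0$, marginal welfare with respect to dispersion is the ratio
\[
MW_D\equiv\frac{dW/d\tau_y}{|dD/d\tau_y|}.
\]
There are two benchmarks at the same point $(\tau_x,\tau_y)$. The first, $MW_D^0$, is this ratio under the linear cost with slope $C'(\tau_x)$. The second, $MW_D^*$, is this ratio with $\tau_x$ held fixed.

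\begin{proposition}\label{p:mwd}
Let $\tau_x=\phi(\tau_y)>0$, $\rho=\rho(\tau_x)$, and $R\equiv\tau_z/(\gamma\tau_x)$. Then $dD/d\tau_y<0$ and
\[
MW_D=\frac{MW_D^0+\rho\,MW_D^*}{1+\rho},\qquad
MW_D^0=\frac m\gamma,\qquad MW_D^*=\frac{\eta(3+R)}{2\gamma}-\zeta .
\]
\end{proposition}

Multiplying by $2\gamma(1+\rho)$, we see that $dW/d\tau_y$ has the sign of
\begin{equation}\label{e:sign}
2m+\rho\,(3\eta-2\gamma\zeta+\eta R)=(3\rho+2)\bigl(\eta-\underline\eta(\zeta,\rho)\bigr)+\rho\eta R,
\end{equation}
where
\[
\underline\eta(\zeta,\rho)\equiv\frac{2\gamma\bigl((1+\rho)\zeta-1\bigr)}{3\rho+2}.
\]
In particular, the derivative is positive if $\eta>\max\{\underline\eta,0\}$ and negative if $\eta<\min\{\underline\eta,0\}$.

\subsection{The optimal precision of public information}

\begin{definition}
A precision is \emph{optimal} if it maximizes $W(\phi(\tau_y),\tau_y)$ over $\tau_y\in[0,\infty]$.
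\end{definition}

Take the isoelastic cost $C(t)=ct^{\lambda+1}/(\lambda+1)$ with $c>0$ and $\lambda\ge0$. Then $\rho=\lambda$, so the only variable in \eqref{e:sign} is $R$, which rises with $\tau_y$. Write $\underline\eta=\underline\eta(\zeta,\lambda)$. When $\eta$ lies strictly between $0$ and $\underline\eta$, define $\bar\tau_y\equiv\bar\tau_z-\tau_\theta$ as follows. If $\lambda=0$, let $\bar\tau_z\equiv\beta/\sqrt c$. If $\lambda>0$, let
\begin{equation}\label{e:threshold}
\bar R\equiv\frac{(3\lambda+2)(\underline\eta-\eta)}{\lambda\eta},\qquad
\bar\tau_x\equiv\Bigl(\frac{k}{\sqrt c\,(1+\bar R)}\Bigr)^{2/(\lambda+2)},\qquad
\bar\tau_z\equiv\gamma\bar R\bar\tau_x .
\end{equation}

\begin{proposition}\label{p:opt}
Let the cost be isoelastic.\footnote{If $\lambda=0$, welfare may have a kink at $\tau_z=\beta/\sqrt c$. There, (i) and (iii) apply to each one-sided derivative.}
\begin{enumerate}[\em (i)]
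\item If $\eta>\max\{\underline\eta,0\}$, then $dW/d\tau_y>0$ everywhere, and full disclosure is optimal.
\item If $0<\eta<\underline\eta$, then $dW/d\tau_y$ is negative below $\bar\tau_y$ and positive above it. The optimum is $\infty$ when $\bar\tau_y\le0$, and is $0$ or $\infty$ otherwise.
\item If $\eta<\min\{\underline\eta,0\}$, then $dW/d\tau_y<0$ everywhere, and no disclosure is optimal.
\item If $\underline\eta<\eta<0$, then $dW/d\tau_y$ is positive below $\bar\tau_y$ and negative above it. The optimum is $\max\{\bar\tau_y,0\}$.
\end{enumerate}
\end{proposition}

\section{Disclosure when information costs are unknown}\label{sec:unknown}

We now let $C$ vary and write $\phi_C$ for the equilibrium precision. We first ask when the sign of $dW/d\tau_y$ is the same for every cost, and then turn to the worst case.

\subsection{Signs that do not depend on the cost}

At any given $\tau_y$, a suitable cost produces any pair $\rho\ge0$, $R>0$. The next result can therefore be read from the left side of \eqref{e:sign}.

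\begin{proposition}\label{p:all}
Fix $\tau_y\ge0$.
\begin{enumerate}[\em (i)]
\item $dW/d\tau_y>0$ for every $C$ with $\phi_C(\tau_y)>0$ if and only if $\eta>\gamma(\zeta-1)$ and $\eta\ge\max\{2\gamma\zeta/3,0\}$.
\item $dW/d\tau_y<0$ for every $C$ with $\phi_C(\tau_y)>0$ if and only if $\eta<\gamma(\zeta-1)$ and $\eta\le0$.
\end{enumerate}
In particular, if either property holds at one $\tau_y$, it holds at all $\tau_y$.
\end{proposition}

\subsection{The robust precision of public information}

For $\kappa\in(0,\infty]$, let $\Gamma_\kappa$ consist of the cost functions with $\phi_C(\tau_y)\le\kappa$ for all $\tau_y$. Worst-case welfare is
\[
F_\kappa(\tau_y)\equiv\inf_{C\in\Gamma_\kappa}W(\phi_C(\tau_y),\tau_y),\qquad F_\kappa(\infty)\equiv\bar W .
\]

\begin{definition}
A precision is \emph{$\kappa$-robust} if it maximizes $F_\kappa$ over $[0,\infty]$. It is \emph{robust} if it does so for every $\kappa\in(0,\infty]$.
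\end{definition}

The bound $\tau_x\le\kappa$ translates into $s\le\bar s$, where $\bar s\equiv\gamma\kappa/(\gamma\kappa+\tau_z)$ for finite $\kappa$ and $\bar s\equiv1$ for $\kappa=\infty$. This leads to the formula announced in the introduction.

\begin{lemma}\label{l:worst}
For all $\kappa$ and all finite $\tau_y$,
\[
F_\kappa(\tau_y)=\inf_{\tau_x\le\kappa}W^0(\tau_x,\tau_y)=\bar W-\frac{k^2M}{\tau_z},\qquad M\equiv\max_{0\le s\le\bar s}q(s).
\]
\end{lemma}

The quadratic $q$ does not depend on $\tau_y$, the interval $[0,\bar s]$ can only shrink as $\tau_y$ grows, and $q(0)=\eta$. These three facts drive the main result.

\begin{proposition}\label{p:rob}
Worst-case welfare behaves as follows.
\begin{enumerate}[\em (i)]
\item If $\eta>0$, then $F_\kappa$ is strictly increasing for every $\kappa$.
\item If $\eta=0$, then every $F_\kappa$ is strictly increasing when $m>0$ and constant otherwise.
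\item If $\eta<0$, then $F_\infty$ is strictly increasing when $\eta+m>0$ and constant otherwise.
\item If $\eta<0$ and $\kappa<\infty$, then $F_\kappa$ is strictly increasing below, and strictly decreasing above,
\[
g(\kappa)\equiv-\gamma\kappa(\eta+2m)/\eta-\tau_\theta .
\]
The $\kappa$-robust precision is $\max\{g(\kappa),0\}$.
\end{enumerate}
\end{proposition}

The thresholds are those of \citet{ui2022a}, since $\eta+m=2\eta-\gamma(\zeta-1)$ and $\eta+2m=3\eta-2\gamma(\zeta-1)$. If $\eta<0$ and $\eta+2m\le0$, then $g(\kappa)<0$ and $\eta+m<0$, so no disclosure is robust. His Proposition 7 also records when $W^0$ itself is monotone. By \eqref{e:W0}, $W^0=\bar W-k^2(\eta/T+m\gamma\tau_x/T^2)$, so
\begin{equation}\label{e:partial}
\partial W^0/\partial\tau_y=k^2(\eta+2ms)/T^2 .
\end{equation}
For $\eta\ne0$, this has the sign of $\eta$ at every $s\in[0,1)$ whenever $\eta(\eta+2m)\ge0$, which is that statement.

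The link between robust and optimal disclosure follows.

\begin{corollary}\label{c:main}
For $\eta\ne0$, these statements are equivalent: {\em (a)} $\eta>0$; {\em (b)} $F_\kappa$ is strictly increasing for every $\kappa$; {\em (c)} full disclosure is robust; {\em (d)} full disclosure is optimal for some cost function. When they hold, any linear cost with slope at least $\beta^2/\tau_\theta^2$ serves in {\em (d)}.
\end{corollary}

The restriction $\eta\ne0$ is needed, because full disclosure is robust at $\eta=0$ by Proposition~\ref{p:rob}(ii).

\section{Applications}\label{sec:app}

In both examples of \citet{ui2022a}, Lemma \ref{l:worst} gives worst-case welfare in closed form. If $\eta>0$ and $\zeta\ge1$, then $m\le\eta$, so $q(s)\le\eta(1-s^2)\le q(0)$ on $[0,1]$. Consequently,
\begin{equation}\label{e:closed}
F_\kappa(\tau_y)=\eta k^2\,(1/\tau_\theta-1/\tau_z)\quad\text{for every }\kappa .
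\end{equation}
The worst case is that agents buy no information.

\subsection{Cournot games}

Let the price be $\theta-\delta A$ with $\delta>0$, let output $a_i$ cost $a_i^2$, and let welfare be total profit net of information costs. Then $\alpha=-\delta/2$, $\beta=1/2$, and $\zeta=\eta=m=1$. Under an isoelastic cost, \eqref{e:sign} equals $2+\lambda(1-\delta+R)$. Public information can thus lower profit only if $\lambda(\delta-1)>2$. By \eqref{e:closed}, it raises worst-case profit for every $\delta$.

\subsection{Beauty contest games}

In the game of \citet{ms2002}, $\alpha=r\in(0,1)$ and $\beta=1-r$, and the aggregate material payoff is $-(1-r)\int(a_j-\theta)^2dj$. Its $\theta^2$ term has a constant expectation, and the other terms give $\zeta=1+r$, $\eta=1-r$, and $m=(1-r)^2$. Under an isoelastic cost, \eqref{e:sign} is a positive multiple of $2(1-r)+\lambda(1-2r+R)$. Public information can thus lower welfare only if $r>(\lambda+2)/(2\lambda+2)$. By \eqref{e:closed}, it raises worst-case welfare for every $r$.

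\section{Conclusion}\label{sec:con}

Two features of the model account for Ui's characterizations. First, dispersion is the product of the quantity and the marginal value of private information. This alone gives the weighted-average formula, which therefore holds for any material welfare that is a differentiable function of the two precisions. Second, under a linear cost and at a fixed weight on the private signal, the loss from incomplete disclosure is inversely proportional to the precision of the public posterior. Better public information scales every such loss toward zero and makes no new weight available. It therefore improves the worst case whenever the worst-case loss is positive.

\appendix

\section{Proofs for Section \ref{sec:model}}

The two lemmas are standard. We include their proofs to keep the paper self-contained.

\begin{proof}[Proof of Lemma \ref{l:eq}]
Apart from her information cost and terms outside her control, an agent loses the squared distance between $a_i$ and $\alpha A+\beta\theta$. If the others use \eqref{e:strategy}, then $A=k(\mu+s(\theta-\mu))$ and
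\[
\alpha A+\beta\theta=k\mu+k(\alpha s+\gamma)(\theta-\mu)=k\mu+\frac{\beta(\tau_x+\tau_z)}{T}(\theta-\mu).
\]
With private precision $t$, her posterior for $\theta-\mu$ has mean $t(x_i-\mu)/(t+\tau_z)$ and variance $1/(t+\tau_z)$. At $t=\tau_x$, her best response is therefore \eqref{e:strategy}. If $d_i$ is the difference of two symmetric equilibria and $\bar d=\E[d_i|\theta,y]$, then $d_i=\alpha\E[\bar d|x_i,y]$. Hence $\E[d_i^2]=\alpha\E[\bar d^{\,2}]\le\max\{\alpha,0\}\E[d_i^2]$, which forces $d_i=0$.

In the second period, she minimizes the convex function $p(\tau_x+\tau_z)^2/(t+\tau_z)+C(t)$ over $t\ge0$. Its derivative at $t=\tau_x$ is $C'(\tau_x)-p$, which gives \eqref{e:foc}. This difference is continuous, strictly increasing in $\tau_x$ and in $\tau_y$, and positive for large $\tau_x$. So $\phi$ is well defined and nonincreasing. Where $\phi>0$, its inverse is $\tau_y=\beta/\sqrt{C'(\tau_x)}-\gamma\tau_x-\tau_\theta$, which has a negative derivative.
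\end{proof}

\begin{proof}[Proof of Lemma \ref{l:welfare}]
The variables $\mu$ and $\theta-\mu$ are independent, with variances $1/\tau_\theta-1/\tau_z$ and $1/\tau_z$. So $V=k^2(1/\tau_\theta-(1-s^2)/\tau_z)$. Also $a_i-A=(\beta\tau_x/T)\varepsilon_i$, so $D=p\tau_x$. This proves \eqref{e:VD}.

Taking the covariance of $a_i=\E[\alpha A+\beta\theta|x_i,y]$ with $a_i$ gives $V+D=\alpha V+\beta\,\mathrm{cov}[A,\theta]$. Since $\E[A]=k\bar\theta$ does not depend on the precisions, the expectation of \eqref{e:obj} is a constant plus $c_1(V+D)+c_2V+c_3(\gamma V+D)/\beta-C(\tau_x)=W$.
\end{proof}

\section{Proofs for Section \ref{sec:known}}

\begin{proof}[Proof of Proposition \ref{p:mwd}]
Because $\tau_z=\beta/\sqrt p-\gamma\tau_x$, we may use $(\tau_x,p)$ as coordinates and write $W=w(\tau_x,p)-C(\tau_x)$. Let $w_1$ and $w_2$ be the partial derivatives of $w$. The equilibrium path is $p=C'(\tau_x)$, on which $dp/d\tau_x=\rho p/\tau_x$. As $D=p\tau_x$,
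\[
\frac{dD}{d\tau_y}=(1+\rho)\,p\,\phi'<0,\qquad
\frac{dW}{d\tau_y}=\Bigl(\frac{w_1}{p}-1+\rho\,\frac{w_2}{\tau_x}\Bigr)p\,\phi' .
\]
Thus $(1+\rho)MW_D=(1-w_1/p)+\rho\,(-w_2/\tau_x)$. Setting $\rho=0$ shows that $MW_D^0=1-w_1/p$. When $\tau_x$ is fixed, a rise in $\tau_y$ only lowers $p$, so $MW_D^*=-w_2/\tau_x$. This is the weighted-average formula.

For the values of the benchmarks, \eqref{e:VD} gives $w=\bar W-\eta\beta\sqrt p/\gamma^2+(\zeta-\eta/\gamma)p\tau_x$. Hence $1-w_1/p=m/\gamma$ and $-w_2/\tau_x=\eta/\gamma-\zeta+\eta T/(2\gamma^2\tau_x)$. Substitute $T=\gamma\tau_x(1+R)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:opt}]
Let $\lambda=0$. If $\tau_z<\beta/\sqrt c$, then $\phi>0$, and $dW/d\tau_y$ has the sign of $\eta-\underline\eta$ by \eqref{e:sign}. Otherwise $\phi=0$ and $W=\bar W-k^2\eta/\tau_z$, whose derivative has the sign of $\eta$. All four cases follow.

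Let $\lambda>0$. Then \eqref{e:foc} has a positive solution for every $\tau_z>0$, along which $R$ is strictly increasing in $\tau_z$. Expression \eqref{e:sign} equals $\lambda\eta(R-\bar R)$, with $\bar R$ given by the formula in \eqref{e:threshold}. In (i) and (iii), $\bar R<0$, so the sign is that of $\eta$. In (ii) and (iv), $\bar R>0$. Condition \eqref{e:foc} reads $\sqrt c\,\tau_x^{1+\lambda/2}(1+R)=k$, and $(\bar\tau_x,\bar\tau_z)$ solves it with $R=\bar R$. So $R-\bar R$ has the sign of $\tau_y-\bar\tau_y$.
\end{proof}

\section{Proofs for Section \ref{sec:unknown}}\label{a:unknown}

\begin{proof}[Proof of Proposition \ref{p:all}]
Given $\rho\ge0$ and $R>0$, put $\tau_x=\tau_z/(\gamma R)$ and take the corresponding $p$. The cost with $C'(t)=p\,e^{\rho(t/\tau_x-1)}$ has equilibrium precision $\tau_x$ and elasticity $\rho$ there. So every pair $(\rho,R)$ occurs. The left side of \eqref{e:sign} is positive for all pairs if and only if $m>0$, $3\eta-2\gamma\zeta\ge0$, and $\eta\ge0$. This is (i). Reversing the three inequalities gives (ii), where the middle one is redundant because $3\eta-2\gamma\zeta=\eta+2m-2\gamma$.
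\end{proof}

\begin{proof}[Proof of Lemma \ref{l:worst}]
The second equality is \eqref{e:W0}, since $s$ runs through $[0,\bar s)$ as $\tau_x$ runs through $[0,\kappa)$. By \eqref{e:bound}, $F_\kappa\ge\inf W^0$. Conversely, fix $\tau_y$ and $\tau_x\in[0,\kappa)$, take the corresponding $p$, and let
\[
C(t)=pt+N\max\{t-\tau_x,0\}^3,\qquad N\ge0 .
\]
Then $\phi_C(\tau_y)=\tau_x$ and $C(\tau_x)=D$, so $W=W^0$ at this point. If $\kappa<\infty$, choose $N$ with $C'(\kappa)>\beta^2/\tau_\theta^2$, which puts $C$ in $\Gamma_\kappa$ by \eqref{e:foc}. If $\kappa=\infty$, any $N$ will do. Hence $F_\kappa\le W^0(\tau_x,\tau_y)$ for all $\tau_x<\kappa$, and continuity covers a finite endpoint $\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:rob}]
The maximum $M$ is continuous and nonincreasing in $\tau_y$. By Lemma \ref{l:worst}, $F_\kappa$ is therefore continuous, and
\begin{equation}\label{e:principle}
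F_\kappa\text{ is strictly increasing on any interval on which }M>0 .
\end{equation}

(i) We have $M\ge q(0)=\eta>0$.

(ii) Here $q(s)=ms(1-s)$, so $M>0$ if $m>0$, and $M=0$ otherwise.

(iii) Here $\bar s=1$ and $q(1)=0$. So $M>0$ if $\eta+ms$ is positive somewhere on $[0,1)$, that is, if $\eta+m>0$. Otherwise $M=0$.

(iv) If $m\le0$, then $g(\kappa)<0$. By \eqref{e:partial}, $W^0$ is strictly decreasing in $\tau_y$, and so is its minimum over $\tau_x\in[0,\kappa]$.

If $m>0$, put $s_0=-\eta/m>0$, so that $q(s)=m(1-s)(s-s_0)$. As $\tau_y$ rises, $\bar s$ strictly falls. While $\bar s>s_0$, we have $M\ge q(\bar s)>0$, and \eqref{e:principle} applies. Once $\bar s\le s_0$, the interval $[0,\bar s]$ lies to the left of both roots of the concave quadratic $q$, so $M=q(\bar s)$. Since $(1-\bar s)/\tau_z=\bar s/(\gamma\kappa)$, we then have
\[
F_\kappa=\bar W+\frac{k^2m}{\gamma\kappa}\,\bar s\,(s_0-\bar s).
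\]
Altogether, $F_\kappa$ strictly rises with $\tau_y$ while $\bar s>s_0/2$ and strictly falls afterward. Finally, $\bar s>s_0/2$ means $\tau_z<\gamma\kappa(2/s_0-1)$, which is $\tau_y<g(\kappa)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
Let $\eta>0$. Proposition \ref{p:rob}(i) gives (b) and (c). A linear cost with slope at least $\beta^2/\tau_\theta^2$ gives $\phi_C\equiv0$ and $W=\bar W-k^2\eta/\tau_z<\bar W$, which proves (d).

Let $\eta<0$. For finite $\kappa$, Proposition \ref{p:rob}(iv) shows that $F_\kappa$ eventually decreases strictly to $\bar W$, and so exceeds $\bar W$ at some finite $\tau_y$. This rules out (b) and (c). It also rules out (d), because any cost $C$ belongs to $\Gamma_\kappa$ for $\kappa=\phi_C(0)+1$, and its welfare is then at least $F_\kappa$.
\end{proof}

\end{document}
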